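\documentclass[11pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}
\usepackage[letterpaper,margin=1.05in]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjectureintr}{Conjecture}
\newtheorem{theoremintr}[conjectureintr]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\taut}{\mathcal{T}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\Xbar}{\overline{X}}

\begin{document}

\title[Counter-examples to Karpenko's conjecture via leading terms]{Counter-examples to Karpenko's conjecture via leading~terms in the Chow ring}
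\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpenko's conjecture predicts that the Chow ring of a generic variety of complete flags agrees with the associated graded ring of its Grothendieck ring. Petrov, Wohlschlager and Zolotarev showed, with the help of a computer, that in characteristic zero it fails for $\Spin_{2n+1}$ and $\Spin_{2n+2}$ when $7\le n\le 10$ or $13\le n\le 16$. We give a short proof of their theorem that can be checked by hand. It needs no relations in Brown--Peterson cohomology or in K-theory: the computation consists of a few products in the Chow ring of a split orthogonal Grassmannian, nearly all of them taken modulo $2$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
For a smooth variety $Y$, taking structure sheaves of subvarieties defines a surjective homomorphism
$$\varphi_Y\colon \CH(Y)\twoheadrightarrow \mathrm{gr}\,\K_0(Y),$$
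where the Grothendieck group is filtered by the dimension of support. Its kernel is a torsion group. For projective homogeneous varieties $\K_0$ is known \cite{Panin}, while the Chow ring usually is not, so it is useful to know when this kernel vanishes. Karpenko proposed that it does in the generic case.

\begin{conjectureintr}[{\cite[Conjecture 1.1]{KarConj}}]\label{conj}
If $G$ is a split semisimple group over a field, $B\subset G$ is a Borel subgroup and $E$ is a generic $G$-torsor, then $\varphi_{E/B}$ is bijective.
\end{conjectureintr}

The statements for $\Spin_{2n+1}$ and $\Spin_{2n+2}$ are equivalent \cite[Proposition 2.16]{BK}, and they are true for $n\le5$ \cite{KarSpin}. The first counter-examples, with $n=8,9$, are due to Yagita \cite{Yagita}. Arguments valid in any characteristic were given by Karpenko for $n=8$ \cite{KarYag}, by Baek and Karpenko for $n=9,10$ \cite{BK}, and by Baek and Devyatov for all powers of two $n\ge8$ \cite{BD}. (The cases $n=6,7$ were announced in the preprint \cite{Baek}, but the argument there applies the relations of the Chow ring in $\K_0$, and \cite{BK} lists both cases as open.) Petrov, Wohlschlager and Zolotarev then added $n=7,13,14,15$ by a computer-assisted argument. The purpose of this paper is to give a simpler proof of their result.

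\begin{theoremintr}[\cite{PWZ}]\label{main}
Over any field of characteristic zero, Conjecture \ref{conj} fails for $\Spin_{2n+1}$ and for $\Spin_{2n+2}$ whenever $n\in\{7,8,9,10,13,14,15,16\}$.
\end{theoremintr}

\subsection{Overview of the method}
We start from the criterion of \cite{PWZ}. Take an oriented cohomology theory with coefficient ring $\Zt[v_1,v_2]$ that specializes to K-theory at $v_1=1$, $v_2=0$. The conjecture fails if the split maximal orthogonal Grassmannian $\Xbar$ carries a class $y$ such that $v_2y$ comes from the generic twisted form and $y$ does not. In \cite{PWZ} such classes are found by constructing generators of the cobordism ring of $\Xbar$, expanding their relations to the fourth order, and reducing monomials by machine.

We substitute $v_1=2a$ and $v_2=2b$ instead. The formal group law then has an integral logarithm, so the cohomology of $\Xbar$ becomes a subring of $\CH(\Xbar)\otimes\Zt[a,b]$, where the multiplication is already known. In this larger ring the Chern classes of the dual tautological bundle are divisible by $2$, and their halves are, modulo $2$, explicit linear forms in the special Schubert classes (see \eqref{gamma}). By Nakayama's lemma it is enough to know such $2$-adic leading terms (Lemma \ref{nakayama}).

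\subsection{Computations and their sources}
Three products of three linear forms settle $n=8,9,10$. One more product settles $n=13,\dots,16$. For $n=7$ we also need one coefficient modulo $4$ and a parity check.

Besides the criterion, we take from \cite{PWZ} the classes $y$, the induction on $n$ by means of the top Chern class, and the monomials $u^{15}C_4C_5$ and $u^{63}C_4C_9C_{12}$, which were found there by computer. We prove what we need of this and assume no result of \cite{PWZ}. Our leading terms are close in spirit to \cite{KarYag,Baek,BK,BD}, where similar monomials are treated twice: by Steenrod operations in the Chow ring, and modulo powers of an ideal in the Rees ring of $\K_0$. In particular, \eqref{gamma} is a variant of the linear part of the Wu formula, and Lemma \ref{nakayama} has a K-theoretic predecessor in those papers. The $2$-adic analysis of the powers of the hyperplane class comes from Totaro \cite{Totaro}, and the change of orientation in \S\ref{sec:character} goes back to Quillen \cite{Quillen}.

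\section{Preliminaries}
This section lists the published results that we use and sets up the ring in which we compute. All fields have characteristic zero.

\subsection{Maximal orthogonal Grassmannians}\label{sec:facts}
Let $E$ be a generic $\Spin_{2n+1}$-torsor and let $F$ be its field of definition. Let $X$ be the variety of $n$-dimensional totally isotropic subspaces of the associated quadratic form, $\taut$ the tautological bundle on $X$, and $\Xbar=X_{\overline F}$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The ring $\CH(\Xbar)$ has generators $e_i$ of codimension $i$, for $1\le i\le n$, and defining relations
$$e_i^2=(-1)^{i+1}e_{2i}+2\sum_{r=1}^{i-1}(-1)^{r+1}e_{i-r}e_{i+r},$$
where $e_i=0$ for $i>n$. The products $e_I=\prod_{i\in I}e_i$ with $I\subset\{1,\dots,n\}$ form a basis, $\pt:=e_1\cdots e_n$ is the class of a point, and $c_i:=c_i(\taut^\vee)=2e_i$. The same holds over any splitting field of the form. See \cite{Vishik} or \cite[\S86]{EKM}. We put $h:=e_1$ and $\ell:=e_2\cdots e_n$.
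\item\label{F2} The ring $\CH(X)$ is generated by the Chern classes of $\taut^\vee$ and of a line bundle $\mathcal L$ such that $c_1(\mathcal L)$ restricts to $h$ \cite[Proposition 2.1]{KarSpin}.
\item\label{F3} The restriction $\K_0(X)\to\K_0(\Xbar)$ is injective \cite{Panin}.
\item\label{F4} The greatest common divisor of the degrees of closed points of $X$ is the torsion index $2^m$ of $\Spin_{2n+1}$, and $m$ takes the following values \cite[Theorem 0.1 and \S1]{Totaro}:
$$\begin{array}{c|cccccccc}
n&7&8&9&10&13&14&15&16\\ \hline
m&3&4&4&5&7&8&9&10
\end{array}$$
\end{enumerate}

\subsection{An oriented cohomology theory}
Let $\Lambda=\Zt[v_1,v_2]$, with $\deg v_1=1$ and $\deg v_2=3$. We use the formal group law over $\Lambda$ of the Weierstrass cubic $y^2+v_1xy+v_2y=x^3$, see \cite[\S IV.1]{Silverman}. In the coordinates $z=-x/y$ and $\zeta=-1/y$ the cubic reads $\zeta=z^3+v_1z\zeta+v_2\zeta^2$, and the logarithm of the law satisfies
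\begin{equation}\label{log}
\log'(z)=(1-v_1z-2v_2\zeta)^{-1}=1+v_1z+v_1^2z^2+(v_1^3+2v_2)z^3+\dots\in\Lambda[[z]].
\end{equation}
In particular, setting $v_2=0$ gives the multiplicative law $z_1+z_2-v_1z_1z_2$.

Let $\Omega$ be algebraic cobordism, the universal oriented cohomology theory \cite[Theorem 1.2.6]{LM}, and let $A=\Omega\otimes_{\mathbb L}\Lambda$ be the theory with the above law. We grade all groups by dimension. For a smooth variety $Y$, the $\Lambda$-module $A(Y)$ is generated by the classes $[Z\to Y]$, of degree $\dim Z$, of projective morphisms from smooth varieties, and
$$A(Y)/(v_1,v_2)=\CH(Y)\otimes\Zt,$$
see \cite[Lemma 2.5.11 and Theorem 1.2.19]{LM}. Since $A(Y)$ vanishes in negative degrees, homogeneous lifts of generators of the group $\CH(Y)$ generate the module $A(Y)$.

\subsection{The character and rational elements}\label{sec:character}
Embed $\Lambda$ in $\Gamma=\Zt[a,b]$ by $v_1=2a$ and $v_2=2b$. Then
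$$\log(z)=z+az^2+\tfrac43a^2z^3+(2a^3+b)z^4+\cdots$$
has coefficients in $\Gamma$. Indeed, the coefficient of $z^{i-1}$ in \eqref{log} is homogeneous of degree $i-1$, so it is divisible in $\Gamma$ by $2^{\lceil (i-1)/3\rceil}$, and for $i\ge5$ this is a multiple of the $2$-part of $i$. Hence the inverse series
\begin{equation}\label{exp}
f(x)=x-ax^2+\tfrac23a^2x^3-(\tfrac13a^3+b)x^4+\cdots
\end{equation}
also has coefficients in $\Gamma$. Twisting $\CH\otimes\Gamma$ as in \cite[\S7.4.2]{LM} gives an oriented theory with the same rings and pullbacks, in which the first Chern class of a line bundle is $f(c_1)$. Its formal group law is that of $A$. The universality of $\Omega$ thus yields a homomorphism of graded $\Lambda$-algebras
$$\ch\colon A(Y)\to\CH(Y)\otimes\Gamma.$$
It applies $f$ to Chern roots, and modulo $(a,b)$ it is the projection onto $\CH(Y)\otimes\Zt$.

\begin{lemma}\label{basis}
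The $\Lambda$-module $A(\Xbar)$ has a homogeneous basis that $\ch$ maps to a $\Gamma$-basis of $\CH(\Xbar)\otimes\Gamma$. In particular, $\ch$ is injective on $A(\Xbar)$.
\end{lemma}
\begin{proof}
Homogeneous lifts $z_I$ of the $e_I$ generate $A(\Xbar)$. The element $\ch(z_I)-e_I$ involves only Chow classes of dimension smaller than that of $e_I$. So the $\ch(z_I)$ form a $\Gamma$-basis, and the $z_I$ are independent over $\Lambda$.
\end{proof}

\begin{notation}
Using $\ch$ as an identification, we obtain three graded rings
$$R:=\mathrm{Im}\bigl(\res\colon A(X)\to A(\Xbar)\bigr)\quad\subset\quad M:=A(\Xbar)\quad\subset\quad S:=\CH(\Xbar)\otimes\Gamma.$$
The elements of $R$ are called \emph{rational}. A subscript denotes the degree, so $S_d$ is spanned by the $a^ib^je_I$ with $i+3j+\dim e_I=d$. By \ref{F2}, $R$ is the $\Lambda$-subalgebra of $S$ generated by
$$u:=f(h)\qquad\text{and}\qquad C_j:=\sigma_j\bigl(f(x_1),\dots,f(x_n)\bigr)\quad(1\le j\le n),$$
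where the $\sigma_j$ are the elementary symmetric polynomials and the $x_i$ are the Chern roots of $\taut^\vee$ in Chow theory.
\end{notation}

The next lemma is the usual transfer argument, cf.\ \cite[\S6]{PWZ}.

\begin{lemma}\label{transfer}
We have $R_0=2^m\Zt\cdot\pt$ and $2^mM\subset R$.
\end{lemma}
\begin{proof}
The first claim is \ref{F4}, as $A_0(X)$ is generated by closed points. For the second, note that the rational elements $\prod_{j\in I}C_j$ lift $2^{|I|}e_I$, so they generate $M\otimes\mathbb Q$ over $\Lambda\otimes\mathbb Q$. Since $M$ is torsion-free, the Galois group of $F$ acts trivially on it. Choose a closed point of $X$ whose residue field $L$ has degree $2^m$ times an odd number. The quadratic form splits over $L$, so any $y\in M$ lifts to $A(X_L)$. The pushforward of this lift to $X$ restricts to a sum of $[L:F]$ Galois conjugates of $y$. Thus $[L:F]y\in R$.
\end{proof}

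\section{A consequence of the Karpenko conjecture}
Here we give a direct proof of the criterion of \cite[\S3]{PWZ} for the theory $A$.

\begin{proposition}\label{criterion}
Assume Conjecture \ref{conj} for $\Spin_{2n+1}$. If $y\in M$ is homogeneous and $v_2y$ is rational, then $y$ is rational.
\end{proposition}
\begin{proof}
The variety $E/B$ is the bundle of complete flags in $\taut$. The pullback $\CH(X)\to\CH(E/B)$ is therefore injective. It commutes with $\varphi$, so $\varphi_X$ is injective.

The universality of $\Omega$ gives a map $\kappa\colon A(X)\to\K_0(X)\otimes\Zt$, compatible with field extensions, such that $v_1\mapsto1$, $v_2\mapsto0$ and $[g\colon Z\to X]\mapsto\sum(-1)^i[R^ig_*\mathcal O_Z]$. If $\dim Z=d$, the last class is supported in dimension at most $d$ and represents $\varphi_X(g_*[Z])$ \cite[Example 15.1.5]{Fulton}. Hence, for any $x\in A_d(X)$ with image $\bar x\in\CH_d(X)\otimes\Zt$, the class $\kappa(x)$ represents $\varphi_X(\bar x)$.

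We argue by induction on the degree of $y$; in negative degrees $y=0$. Write $v_2y=\res(x)$ with $x$ homogeneous. Then $\kappa(x)$ vanishes over $\overline F$, so $\kappa(x)=0$ by \ref{F3}. It follows that $\bar x=0$, that is, $x=v_1x'+v_2x''$ with homogeneous $x',x''\in A(X)$. We get
$$v_1\res(x')=v_2\bigl(y-\res(x'')\bigr).$$
As $M$ is free over $\Lambda$, there is $y'\in M$ with $\res(x')=v_2y'$ and $y=\res(x'')+v_1y'$. By induction $y'$ is rational, and hence so is $y$.
\end{proof}

\section{Leading terms of rational elements}
We now reduce questions of rationality to computations in $S/2$, where the relations \ref{F1} become simply $e_i^2=e_{2i}$.

\begin{definition}
For $r\ge0$, let $W(r)\subset S/2$ be the image of $\{\xi\in S\mid 2^r\xi\in R\}$. We call its elements \emph{leading terms of order $r$}.
\end{definition}

The $W(r)$ are graded subgroups with $W(r)W(s)\subset W(r+s)$. Since $2$, $v_1$ and $v_2$ are rational, $W(1)$ contains $1$, $a$ and $b$. In particular, $W(r)\subset W(r+1)$.

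\begin{lemma}\label{nakayama}
If $a^2\ell$ and $a^3\pt$ lie in $W(m+1)$, then $2^{m+1}S_3\subset R$ and $2^{m+2}S_4\subset R$.
\end{lemma}
\begin{proof}
By Lemma \ref{basis}, $S_d=M_d+aS_{d-1}+bS_{d-3}$. Since $S_1$ has the basis $\ell$, $a\,\pt$, the finitely generated $\Zt$-module $S_3$ is spanned by
$$M_3,\quad aM_2,\quad b\,\pt,\quad a^2\ell,\quad a^3\pt.$$
The submodule $\{\xi\in S_3\mid 2^{m+1}\xi\in R\}$ contains the first three by Lemma \ref{transfer}, and it contains the last two modulo $2S_3$ by assumption. By Nakayama's lemma it equals $S_3$. The second inclusion follows from the first and Lemma \ref{transfer}, because $S_4=M_4+aS_3+bM_1$.
\end{proof}

\begin{lemma}\label{induction}
Let $\theta\in\Gamma/2$. If $\theta\,\pt$ (respectively $\theta\ell$) lies in $W(r)$ for $n-1$, then $\theta\,\pt$ (respectively $\theta\ell$) lies in $W(r+1)$ for $n$.
\end{lemma}
\begin{proof}
Let $R'\subset S'$ be the rings attached to $n-1$. By \ref{F1}, $S'=S/(e_n)$, and the generators $u,C_1,\dots,C_{n-1}$ of $R'$ are the images of the elements of $R$ with the same names. So if $\xi\in S$ and the image of $2^r\xi$ lies in $R'$, there is $x\in R$ with $x\in2^r\xi+e_nS$. We have $e_n^2=0$ and
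$$C_n=c_n\prod_i\frac{f(x_i)}{x_i}\in2e_n(1+2S),$$
since all $c_i$ are divisible by $2$. Thus $C_nx\equiv2^{r+1}e_n\xi\pmod{2^{r+2}}$, and $e_n\xi\in W(r+1)$. Take $\xi$ lifting $\theta e_1\cdots e_{n-1}$ or $\theta e_2\cdots e_{n-1}$.
\end{proof}

It remains to describe the generators of $R$. For the powers of $u$, formula \eqref{exp} gives
\begin{equation}\label{upower}
u^i\in h^i-iah^{i+1}+h^{i+2}S,
\end{equation}
which we combine with the following observation.

\begin{lemma}\label{hpower}
Let $s$ be the power of $2$ with $s\le n<2s$. Then $h^{2s}=2w$ and $w^2=2w'$ for some $w,w'\in\CH(\Xbar)$, and $w\equiv\sum_{0<i<s}e_ie_{2s-i}\pmod 2$. In particular, $h^{4s}=8w'$.
\end{lemma}
\begin{proof}
From $h^s\equiv e_s\pmod2$ we get $h^{2s}\equiv e_s^2\pmod4$. As $e_{2s}=0$, the relation for $e_s^2$ gives $w$. Its square is even because $e_{2s-i}^2\equiv e_{4s-2i}=0\pmod2$ for $i<s$.
\end{proof}

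\begin{lemma}\label{chern}
As a series in $c_1,\dots,c_n$ over $\Gamma$, the class $C_j$ lies in the ideal $(c_j,\dots,c_n)$. Its linear part is $\sum_{r\ge0}\lambda_{j,r}c_{j+r}$, where $\lambda_{j,r}\in\Gamma$ has degree $r$ and
$$\lambda_{j,0}=1,\quad \lambda_{j,1}=(j+1)a,\quad \lambda_{j,2}=\tfrac{(j+2)(3j+1)}6a^2,\quad \lambda_{j,3}=(j+3)\bigl(b+\tfrac{j(j+1)}6a^3\bigr).$$
\end{lemma}
\begin{proof}
Treat the $x_i$ as variables. The first claim holds because $C_j$ vanishes when $x_j=\dots=x_n=0$. For the second, work over $\mathbb Q$ modulo products of two or more $c_i$. Newton's identities give $\sum_ix_i^k\equiv(-1)^{k-1}kc_k$ for all $k\ge1$, and likewise $\sum_if(x_i)^j\equiv(-1)^{j-1}jC_j$. Therefore $\lambda_{j,r}$ is $(j+r)/j$ times the coefficient of $x^r$ in
$$\bigl(-f(-x)/x\bigr)^j=\bigl(1+ax+\tfrac23a^2x^2+(\tfrac13a^3+b)x^3+\cdots\bigr)^j.$$
For $r=1,2,3$ these coefficients are $ja$, $\bigl(\tfrac23j+\binom j2\bigr)a^2$ and $jb+\bigl(\tfrac13j+\tfrac23j(j-1)+\binom j3\bigr)a^3$.
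\end{proof}

Since $c_i=2e_i$, the non-linear terms of $C_j$ are divisible by $4$. So $C_j/2$ reduces to the leading term $\gamma_j:=\sum_r\lambda_{j,r}e_{j+r}\in W(1)$. Up to terms with $r\ge4$,
\begin{equation}\label{gamma}
\gamma_j=\begin{cases}
e_j+ae_{j+1}+a^2e_{j+2}+be_{j+3},& j\equiv0\pmod4,\\
e_j,& j\equiv1\pmod4,\\
e_j+ae_{j+1}+(a^3+b)e_{j+3},& j\equiv2\pmod4,\\
e_j+a^2e_{j+2},& j\equiv3\pmod4.
\end{cases}
\end{equation}
The omitted terms will play no role. They are zero if $j+4>n$, and they cannot contribute to a product of degree $3$, as their coefficients have degree at least $4$.

\section{Construction of irrational \texorpdfstring{$v_2$}{v2}-torsion}
In this section we multiply the leading terms \eqref{gamma} and deduce the theorem.

\begin{lemma}\label{small}
For $n=7,8,9$ the elements $a^2\ell$, $a^3\pt$ and $b\,\pt$ lie in $W(4)$.
\end{lemma}
\begin{proof}
Let $\eta\in S/2$ be the product of all $e_i$ with $i\le n$ and $i\notin\{1,3,5,6\}$. Then $\eta\in W(1)$, because \eqref{upower}, Lemma \ref{hpower} and \eqref{gamma} give the following congruences modulo $4$:
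$$u^6C_7\equiv2e_2e_4e_7\ \ (n=7),\qquad u^{14}C_7\equiv2e_2e_4e_8e_7\ \ (n=8),\qquad u^{30}\equiv2e_2e_4e_8e_7e_9\ \ (n=9).$$
In $S/2$ the element $\eta$ is annihilated by every $e_i$ with $i\notin\{1,3,5,6\}$. In particular $h^2\eta=0$, so $h\eta=u\eta$ lies in $W(1)$ too. Using $e_3^2=e_6$ and $e_5^2=e_6^2=0$, we find
\begin{align*}
\eta\,\gamma_3\gamma_4\gamma_5&=\eta\,(e_3+a^2e_5)(ae_5+a^2e_6)\,e_5=a^2\ell,\\
h\eta\,\gamma_2\gamma_4\gamma_5&=h\eta\,\bigl(ae_3+(a^3+b)e_5\bigr)(ae_5+a^2e_6)\,e_5=a^3\pt,\\
h\eta\,\gamma_2\gamma_3\gamma_6&=h\eta\,\bigl(ae_3+(a^3+b)e_5\bigr)(e_3+a^2e_5)\,e_6=b\,\pt.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{thirteen}
For $n=13$ the element $b\,\pt$ lies in $W(7)$.
\end{lemma}
\begin{proof}
By Lemma \ref{hpower}, $h^{16}=2w$ and $h^{32}=8w'$, so $u^{63}\equiv16h^{15}ww'\pmod{32}$. The rational element $u^{63}C_9C_{12}C_4$, of degree $3$, therefore gives
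$$h^{15}e_9(e_{12}+ae_{13})\cdot ww'\cdot\gamma_4\in W(7).$$
In $S/2$ the factor $h^{15}e_9(e_{12}+ae_{13})$ is annihilated by the ideal $J=(e_1,e_9,e_{12}e_{13})$, which also contains $e_4$ and $e_8$. So we only need $ww'$ modulo $J$.

Put $t_i=e_ie_{16-i}$. Then $w\equiv t_3+\dots+t_7\pmod2$, and squaring gives
$$w'\equiv\sum_{i<j}t_it_j+\sum_i\tfrac12t_i^2\pmod2.$$
By \ref{F1}, modulo $2$ the classes $\frac12t_i^2\equiv e_{2i}\cdot\frac12e_{16-i}^2$ for $i=3,\dots,7$ are
$$0,\qquad e_8e_{11}e_{13},\qquad e_9e_{10}e_{13},\qquad e_9e_{11}e_{12}+e_7e_{12}e_{13},\qquad0.$$
All of them lie in $J$, as do $t_4$ and $t_7$. Hence
$$ww'\equiv(t_3+t_5+t_6)(t_3t_5+t_3t_6+t_5t_6)\equiv t_3t_5t_6\pmod J.$$
Our element of $W(7)$ thus equals $(e_4+ae_5+a^2e_6+be_7)\prod_{i\ne7}e_i$. This is $b\,\pt$, since $e_i\cdot e_ie_{2i}=e_{4i}=0$ for $i=4,5,6$.
\end{proof}

The next two lemmas concern $n=7$. In this case Lemma \ref{hpower} gives
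\begin{equation}\label{seven}
h^8\in2S,\qquad h^{16}\in8S,\qquad h^{15}=2\omega\quad\text{with}\quad\omega\equiv e_1e_2e_3e_4e_5\pmod2.
\end{equation}
Modulo $2$ the class $\omega$ is annihilated by $e_1,e_2,e_4$ and $e_5$. Moreover, $h^{15}c_6c_7\equiv8\,\pt\pmod{16}$.

\begin{lemma}\label{sevenrat}
For $n=7$ the element $ab\,\pt$ lies in $W(4)$.
\end{lemma}
\begin{proof}
Consider $x=u^{15}C_4C_5\in R_4$. By \eqref{upower} and \eqref{seven}, $x\equiv h^{15}C_4C_5\pmod{32}$ and $hx\in32S$. Since $\omega\gamma_5=\omega e_5=0$ in $S/2$, we can write $x=16\xi$, and then $h\xi=0$ in $S/2$. The annihilator of $h$ in
$$S/2=\mathbb F_2[a,b][e_1,e_3,e_5,e_7]/(e_1^8,e_3^4,e_5^2,e_7^2)$$
is generated by $h^7$, so it is spanned over $\mathbb F_2[a,b]$ by the $e_I$ with $I\supset\{1,2,4\}$. Only two of these have dimension at most $4$, namely $\pt$ and the three-dimensional class $\rho=h^7e_5e_6e_7$. Thus
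$$\xi\equiv\varepsilon a\rho+\theta\,\pt\pmod2,\qquad\varepsilon\in\mathbb F_2,\quad\theta\in\mathbb F_2[a,b].$$
We have $\rho=u^7\gamma_5\gamma_6\gamma_7\in W(3)$, so $a\rho\in W(4)$ and consequently $\theta\,\pt\in W(4)$.

To find $\theta$, we multiply by $h^{15}=2\omega$ those monomials of $C_4C_5$ in the $c_i$ whose indices sum to $13$, and work modulo $32$. By Lemma \ref{chern}, each of them has at least two factors of index $\ge4$. Monomials with four or more factors contribute zero. A monomial with three factors can contribute only if all its indices lie in $\{3,6,7\}$, but then their sum is at least $15$. The only monomial with two factors is $c_6c_7$, and its coefficient is
$$\lambda_{4,2}\lambda_{5,2}+\lambda_{4,3}\lambda_{5,1}=13a^2\cdot\tfrac{56}3a^2+7\bigl(b+\tfrac{10}3a^3\bigr)\cdot6a\equiv2ab\pmod4.$$
So the coefficient of $\pt$ in $x$ is $16ab$ modulo $32$, and $\theta=ab$.
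\end{proof}

\begin{lemma}\label{sevenirrat}
For $n=7$ the element $4v_1\pt=8a\,\pt$ is not rational.
\end{lemma}
\begin{proof}
First we check that every monomial $h^qc_{j_1}\cdots c_{j_k}$ of codimension $28=\dim X$, other than $h^{15}c_6c_7$, is divisible by $16$. This is clear if $k\ge4$ or if the monomial contains $c_7^2=0$. Otherwise, for $k=3,2,1,0$ we have $q\ge8,16,21,28$ respectively, and \eqref{seven} applies.

We now show that, in the basis $\ell$, $a\,\pt$ of $S_1$, the second coordinate of every rational element is divisible by $16$. The group $R_1$ is spanned by $v_1R_0=16a\Zt\cdot\pt$ and the monomials $P(u,C_1,\dots,C_7)$ of codimension $27$. Modulo $(a^2,b)$ we have $f(x)\equiv x-ax^2$. Together with the identity $\sum_ix_i^2\,\partial\sigma_j/\partial x_i=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$, this gives
$$P(u,C_1,\dots,C_7)=(P+a\,\delta P)(h,c_1,\dots,c_7)\quad\text{in }S_1,$$
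where $\delta$ is the derivation of the polynomial ring in the symbols $h,c_1,\dots,c_7$ defined by
$$\delta h=-h^2,\qquad\delta c_j=(j+1)c_{j+1}-c_1c_j\qquad(c_8=0).$$
The monomial $h^{15}c_6c_7$ occurs in $\delta P$ only for $P=h^{14}c_6c_7$, $h^{15}c_5c_7$ and $h^{15}c_6^2$, with the even coefficients $-14$, $6$ and $14$. Hence the value of $\delta P$ is always divisible by $16$.
\end{proof}

\begin{proposition}\label{torsion}
Put $y=4v_1\pt$ for $n=7$, and $y=2^{m-1}\pt$ for $n\in\{8,9,10,13,14,15,16\}$. Then $v_2y$ is rational and $y$ is not.
\end{proposition}
\begin{proof}
The element $y\in M$ is not rational by Lemmas \ref{sevenirrat} and \ref{transfer}. Put $r=\max(4,n-5)$. By Lemmas \ref{small} and \ref{induction}, the elements $a^2\ell$, $a^3\pt$ and $b\,\pt$ lie in $W(r)$. The table in \ref{F4} shows that $r\le m+1$ in all eight cases, so Lemma \ref{nakayama} applies.

Let $n\ne7$. Then $b\,\pt\in W(m)$. Indeed, for $n=8,9,10$ we have $m=r$, and for $13\le n\le16$ we have $m=n-6$ and use Lemmas \ref{thirteen} and \ref{induction}. Therefore
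$$v_2y=2^mb\,\pt\in R+2^{m+1}S_3=R.$$
For $n=7$ we have $m=3$, and Lemma \ref{sevenrat} gives $v_2y=16ab\,\pt\in R+32S_4=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{criterion} and \ref{torsion} show that the conjecture fails for $\Spin_{2n+1}$. By the equivalence \cite[Proposition 2.16]{BK} recalled in the introduction, it also fails for $\Spin_{2n+2}$.
\end{proof}

\end{document}
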